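\documentclass[aps,prapplied,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Locating a single spin relative to a nanowire of unknown cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spin near a nanowire can be located from the magnetic field of the wire. So far this has required a model of the conductor and has reached an accuracy of about 10\,nm. Here, we show theoretically that a few auxiliary spins can replace the model. For any unidirectional current distribution of radius $a$, the fields at $N$ spins of known mutual positions, at distances $r_j$ from the axis, give the position to within $a\prod_j(a/r_j)$, and no method can guarantee a smaller error. We also obtain the optimal scaling with measurement errors, and we treat unknown leads and an uncalibrated imaging gradient. For a long wire with $a=25$\,nm, five spins guarantee 0.7\,nm if the field per unit current is measured to $10^{-3}$\,T/A and the mutual positions to 0.05\,nm.
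\end{abstract}

\maketitle

Individual spins in solids serve both as qubits and as nanoscale field sensors~\cite{degen}, the best-known example being the nitrogen-vacancy (NV) center in diamond~\cite{gruber}. Their coupling to a microwave circuit is enhanced when the current is forced through a narrow wire~\cite{haikka}. Such circuits have enabled the microwave detection of single electron spins~\cite{wang}, and resonators with stronger coupling are being developed~\cite{pscherer}. The coupling varies over the distance separating the spin from the wire, a few tens of nanometers in the most confined designs. This distance should therefore be known to a nanometer or better.

Da Silva Barbosa \emph{et al.}~\cite{barbosa} determined it by using an NV center to measure the field of a dc current in the wire. They fitted the field of an ideal rectangular conductor and obtained uncertainties between 2.4 and 11\,nm per coordinate, finite-length effects included. Donors in silicon have been triangulated to a few nanometers from their gate capacitances, again with a model of the device~\cite{laucht}. Magnetic resonance imaging resolves much finer detail. It has reached sub-nanometer resolution with a scanned magnetic tip~\cite{grinolds}, and with pulsed gradients~\cite{arai} it has reached 6\,nm in three dimensions~\cite{amawi} and 0.28\,nm in one~\cite{lei}. These images, however, place the spins in the frame of the gradient source and do not show where the nanowire lies in that frame. On macroscopic scales, currents are commonly located from the field on a contour that surrounds them~\cite{zakharov,norgren}. Near a nanowire only a few sensors are available, all on one side.

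Here, we combine the wire-field measurement of Ref.~\cite{barbosa} with gradient imaging of a few spins. We give a closed formula for the position that uses no model of the cross section. Its error decreases exponentially with the number of spins and equals the smallest error that any method can guarantee. We then show that field errors of size $\eta$ limit the best achievable accuracy to order $\eta\ln^2(1/\eta)$, whereas one spin cannot do better than order $\eta^{1/3}$. Finally, we show that neither the layout of the leads nor a calibration of the gradient is needed in principle. The work is analytical, and the numbers quoted for our method are evaluations of the formulas below.

We first consider an infinite wire along $y$, with $z$ normal to the surface, and write transverse positions as $u=x+iz$. As in Ref.~\cite{barbosa}, the wire is uniform along its length. About the cross section we assume only that the current $i_0$ flows everywhere in the same direction and is contained in the disk $|\zeta|\le a$. The normalized current density is then a probability measure $\mu$ on this disk. In the usual complex notation~\cite{beth}, the field is
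\begin{equation}
G(u)\equiv-\frac{2\pi}{\mu_0 i_0}\,(B_z+iB_x)=\int\frac{d\mu(\zeta)}{u-\zeta}.
\label{eq:G}
\end{equation}
By the position of a spin relative to the wire we mean $u-c$, where $c=\int\zeta\,d\mu$ is the centroid of the current. For a homogeneous wire, $c$ is the center of mass of the section.

Both signed components in Eq.~(\ref{eq:G}) are accessible by standard magnetometry. Up to small known corrections, the two NV transition frequencies obey $\omega_+^2+\omega_-^2-\omega_+\omega_-=3\gamma_e^2|\mathbf B_{\rm tot}|^2+\mathrm{const}$, with $\gamma_e$ the gyromagnetic ratio~\cite{bala}. In a known bias field $\mathbf b$, reversing $i_0$ changes this quantity by $12\gamma_e^2\,\mathbf b\cdot\mathbf B$. We suppose that $G$ is measured on $N$ spins, which we call probes, and that gradient imaging gives their distinct transverse positions $u_j$, with $r_j=|u_j|>a$. The probes can be spaced along $y$ so as to be optically resolved. The spin of interest is imaged in the same way, and it may or may not be a probe. The only unknown left in its position is $c$.

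Our estimate of $c$ rests on a partial fraction expansion. Take any rational function of the form
\begin{equation}
R(\zeta)=\zeta+C+\sum_{j=1}^N\frac{W_j}{\zeta-u_j},
\label{eq:R}
\end{equation}
and define
\begin{equation}
\hat c=\sum_{j=1}^N W_j\,G(u_j)-C.
\label{eq:est}
\end{equation}
Integrating Eq.~(\ref{eq:R}) against $\mu$ gives $c-\hat c=\int R\,d\mu$. For every cross section, the error is thus at most the maximum $\|R\|$ of $|R|$ on the disk.

We choose the zeros of $R$ at the origin and at the image points $u_j^*=a^2/\bar u_j$:
\begin{equation}
R(\zeta)=\zeta\prod_{j=1}^N\frac{\zeta-u_j^*}{\zeta-u_j}.
\label{eq:blaschke}
\end{equation}
This is a multiple of a Blaschke product, the classical extremal function of rational approximation~\cite{walshbook} and of the optimal recovery of analytic functions~\cite{osipenko}. Its coefficients are
\begin{equation}
C=\sum_j(u_j-u_j^*),\qquad
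W_j=\frac{u_j\prod_k(u_j-u_k^*)}{\prod_{k\ne j}(u_j-u_k)}.
\label{eq:weights}
\end{equation}
On the circle $|\zeta|=a$, the $j$th factor of the product in Eq.~(\ref{eq:blaschke}) has modulus $a/r_j$. The maximum principle then yields our main result,
\begin{equation}
|\hat c-c|\le\Delta\equiv a\prod_{j=1}^N\frac{a}{r_j}.
\label{eq:main}
\end{equation}

No treatment of the same data, linear or not, can guarantee less than $\Delta$. To prove this, we construct two wires that give identical readings and have centroids $\pm\Delta$. They are the Clark measures~\cite{clark} of $R/\Delta$, and their properties can be checked directly. We have $|R|=\Delta$ on the circle. The maximum principle, applied to $R$ inside and to $1/R$ outside, shows that $|R|\neq\Delta$ elsewhere. All solutions $\zeta_k$ of $R=\pm\Delta$ therefore lie on the circle, where
\begin{equation}
\frac{\zeta R'(\zeta)}{R(\zeta)}=1+\sum_j\frac{r_j^2-a^2}{|\zeta-u_j|^2}>0.
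\label{eq:positive}
\end{equation}
In particular, these solutions are simple. Now consider the rational functions
\begin{equation}
G_\pm(u)=\frac{R(u)}{u\,[R(u)\mp\Delta]}
=\frac1u\pm\frac{\Delta}{u^2}+O(u^{-3}).
\label{eq:clark}
\end{equation}
Since $R(0)=0$, their only poles are the $\zeta_k$. The residues $R(\zeta_k)/[\zeta_kR'(\zeta_k)]$ are positive by Eq.~(\ref{eq:positive}), and the expansion at infinity shows that they sum to one. Hence $G_\pm$ are the fields of two admissible currents, with centroids $\pm\Delta$. Because $R$ has a pole at each probe, $G_+(u_j)=G_-(u_j)=1/u_j$. Any estimate based on these readings is off by at least $\Delta$ for one of the two wires.

For $N=1$ the limit is $a^2/r$. With $a=25$\,nm, it amounts to between 4 and 7\,nm at the distances reported in Ref.~\cite{barbosa}. A single spin can go below this value if a model of the current distribution is trusted, but not by longer averaging. Each additional probe instead divides the limit by $r_j/a$.

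We have assumed that a disk containing the wire is known in the imaging frame. One probe is enough to find it, so lithographic misalignment plays no role. Suppose that the current lies within $a_0$ of its centroid, and take this centroid as origin for the moment. For $|u|>a_0$, the map $\zeta\mapsto1/(u-\zeta)$ sends the disk $|\zeta|\le a_0$ onto a disk. The latter is convex, so $G(u)=1/[u-\phi(u)]$ with $|\phi|\le a_0$, which is Walsh's coincidence argument~\cite{walsh}. The function $\phi=u-1/G$ is analytic and vanishes at infinity, and the Schwarz lemma gives $|\phi(u)|\le a_0^2/|u|$. In any frame, the point $u_j-1/G(u_j)$ is therefore within $a_0^2/|u_j-c|$ of the centroid. It can serve as the origin, with $a$ exceeding $a_0$ by this amount plus the measurement error.

We now include measurement errors. Suppose that each value of $G$ is wrong by at most $\eta$, and each imaged position by at most $\epsilon<\min_j(r_j-a)$. The errors may be systematic or correlated. Equation~(\ref{eq:G}) implies $|G'(u)|\le(|u|-a)^{-2}$. For any $R$ of the form~(\ref{eq:R}), the position of every imaged spin relative to the wire is then obtained to within
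\begin{equation}
\delta=\|R\|+S\eta+(1+\Lambda)\,\epsilon,
\label{eq:budget}
\end{equation}
where $S=\sum_j|W_j|$ and $\Lambda=\sum_j|W_j|/(r_j-a-\epsilon)^2$.

The weights can be large, so we must check that the gain survives field errors. We set $\epsilon=0$ for this discussion and take $a\eta\le1$. A single probe at distance $r$ has a worst-case error of at least $a^2/r$. Moreover, displacing a central filament by $\pm s$ perpendicularly to $u$ changes $G$ by at most $s/r^2$, so the error is also at least $\min(a,\eta r^2)$. Wherever the probe is placed, one of these two bounds is at least $(a^4\eta)^{1/3}$. Now allow any number of probes in the half plane $\mathrm{Im}\,u\le-d$, with $d>0$, and let $\delta_{\rm opt}$ be the smallest error that can be guaranteed. At fixed $a$ and $d$, and for small $\eta$, we find
\begin{equation}
K_1\,\eta\ln^2\frac1{a\eta}\;\le\;\delta_{\rm opt}\;\le\;K_2\,\eta\ln^2\frac1{a\eta},
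\label{eq:noise}
\end{equation}
with positive constants $K_{1,2}$. A number of probes of order $\ln(1/a\eta)$ attains the upper bound.

For the upper bound, move the origin to the point $-id$, so that the wire lies in $|\zeta|\le A\equiv a+d$. Let $N$ be even, and let $t_j$ be the zeros of the Chebyshev polynomial $T_N$. Place the probes at $u_j=2A/t_j$, on the boundary of the half plane, and take
\begin{equation}
R(\zeta)=\frac{\zeta\,T_N(0)}{T_N(2A/\zeta)}=\frac{\zeta^{N+1}}{\prod_j(\zeta-u_j)}.
\end{equation}
Pairing opposite zeros shows that $|T_N(t)|\ge T_N(2)$ for $|t|\ge2$, so $\|R\|\le2A(2+\sqrt3)^{-N}$. Since $|T_N'(t_j)|\ge N$, the residues obey $|W_j|\le4A^2/(N|t_j|^3)$. The $|t_j|$ take twice each of the values $\sin[(2k-1)\pi/2N]\ge(2k-1)/N$, with $1\le k\le N/2$. Hence
\begin{equation}
S\le8A^2N^2\sum_{k\ge1}(2k-1)^{-3}<9A^2N^2.
\end{equation}
Choosing the smallest even $N\ge\ln(1/A\eta)$ gives $\delta\le(2+9N^2)A^2\eta$, as claimed.

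For the lower bound, return to the original origin and define, for an integer $n\ge1$,
\begin{equation}
P(u)=\frac\eta4\left[1-\left(1+\frac{2id}{u}\right)^{n}\right]^2 .
\end{equation}
This is a polynomial in $1/u$ whose lowest term is $-\eta d^2n^2/u^2$. In the half plane, $|u+2id|\le|u|$, and thus $|P|\le\eta$. On the circle $\zeta=\rho e^{i\theta}$ with $\rho=\min(a,d/2)$, consider the currents
\begin{equation}
d\mu_\pm=\left\{1\pm2\,\mathrm{Re}[\zeta P(\zeta)]\right\}\frac{d\theta}{2\pi}.
\end{equation}
Expanding Eq.~(\ref{eq:G}) in powers of $1/u$ shows that their fields are $1/u\pm P(u)$. Both are compatible with the reading $1/u$ at every point of the half plane, while their centroids are $\mp\eta d^2n^2$. They are nonnegative as long as $\rho\eta(1+2d/\rho)^{2n}\le2$. Taking the largest such $n$ completes the proof of Eq.~(\ref{eq:noise}).

A real wire has a finite length $2L$ and is connected to leads, which enlarged the error bars in Ref.~\cite{barbosa}. Let $\mathbf J$ be the actual current density minus that of the infinite wire. We assume that it vanishes within a distance $L$ of the origin. Its field adds a term $h(\mathbf x)$ to $G$. A derivative of the Biot--Savart kernel $\mathbf J\times\mathbf r/r^3$ along any unit vector has norm at most $2|\mathbf J|/r^3$. For probes within a distance $\ell<L$ of the origin, we therefore have
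\begin{equation}
|h(\mathbf x)-h(0)|\le M\ell,\qquad
M=\frac1{i_0}\int\frac{|\mathbf J(\mathbf x')|\,d^3x'}{(|\mathbf x'|-\ell)^3}.
\label{eq:leads}
\end{equation}
For leads that run radially away from the two ends, $M\simeq2/(L-\ell)^2$. The larger uniform part $h(0)$ drops out of Eq.~(\ref{eq:est}) when the weights sum to zero. One more probe, at a distant point $u_f\ne-C$, achieves this at little cost. We replace $R$ by
\begin{equation}
R_f(\zeta)=R(\zeta)\left(1+\frac{p}{\zeta-u_f}\right),\quad
p=-\frac{\sum_jW_j}{C+u_f}.
\label{eq:far}
\end{equation}
The sum of the new weights is the coefficient of $1/\zeta$ at infinity, $\sum_jW_j+p(C+u_f)=0$. Equation~(\ref{eq:budget}) then holds for $R_f$, with $\eta$ replaced by $\eta+M\ell$. Only a bound on $M$ is needed, and not the layout of the leads.

Even a short wire sets no floor on the accuracy, provided the probes are aligned. Take the origin at $-id$ in the plane $y=0$, and suppose that $L>A$. For the device of Ref.~\cite{barbosa}, $A\simeq45$\,nm and $L\simeq250$\,nm. We allow arbitrary leads, subject to a fixed bound on $\int|\mathbf J|\,|\mathbf x'|^{-2}d^3x'$. Place $N$ probes at the Chebyshev nodes of a closed segment $I\subset(A,L)$ of the $x$ axis. The centroids of any two circuits compatible with the readings then differ by at most
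\begin{equation}
K\left(N\eta+e^{-\gamma N}\right)^{\nu},
\label{eq:short}
\end{equation}
where $K,\gamma,\nu>0$ are independent of $N$ and $\eta$.

Indeed, the squared distance from the point $t$ of the axis to a source point $\mathbf x'$ factorizes as $(t-\sigma)(t-\bar\sigma)$, with $|\sigma|=|\mathbf x'|\ge L$. The Biot--Savart integral for $h(t)$ thus continues analytically to complex $|t|<L$. The total signal $f=G+h$ is analytic in $A<|t|<L$, and on a slightly smaller annulus containing $I$ it is bounded uniformly over all the circuits allowed. On a circle $\Gamma$ around the origin in this annulus, $c=(2\pi i)^{-1}\oint_\Gamma tf(t)\,dt$. Let $F$ be the difference between the signals of two compatible circuits, so that $|F|\le2\eta$ at the nodes. Chebyshev interpolation has a Lebesgue constant of order $\ln N$, and it converges geometrically for functions analytic and bounded near $I$~\cite{trefethen}. Hence $\max_I|F|\le K'(N\eta+e^{-\gamma N})$. The two-constants theorem~\cite{ransford}, applied in the annulus slit along $I$, gives $\max_\Gamma|F|\le K''(\max_I|F|)^\nu$, where $\nu>0$ is the minimum on $\Gamma$ of the harmonic measure of $I$. Inserting this in the contour integral proves Eq.~(\ref{eq:short}). We have not evaluated its constants, and the numbers below refer to long wires.

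\begin{table}[t]
\centering
\begin{tabular}{l|ccc|cc}
$x_j$ (nm) & $\|R\|$ & $S$ & $\Lambda$ & $\delta_1$ & $\delta_2$\\
 & (nm) & ($10^4$\,nm$^2$) & & (nm) & (nm)\\
\hline
$120$ & 5.14 & 1.42 & -- & 6.6 & 5.3\\
$\pm120$ & 1.06 & 1.50 & 1.61 & 3.4 & 1.3\\
$\pm60,\pm120$ & 0.165 & 2.17 & 3.20 & 3.6 & 0.49\\
$\pm60,\pm120,500$ & 0.175 & 3.88 & 3.51 & 5.5 & 0.68\\
\hline
\end{tabular}
\caption{Guaranteed position error, Eq.~(\ref{eq:budget}), for $a=25$\,nm and probes at $u_j=x_j-20i$\,nm. The value $\delta_1$ is for $\eta=10^{-4}$\,nm$^{-1}$ and $\epsilon=0.3$\,nm, and $\delta_2$ is for $\eta=5\times10^{-6}$\,nm$^{-1}$ and $\epsilon=0.05$\,nm. A single spin needs no imaging, so $\epsilon=0$ in the first row. The first three rows are for an infinite wire. The last uses Eq.~(\ref{eq:far}) and allows any leads with $M\ell\le2\times10^{-6}$\,nm$^{-1}$.}
\label{tab:budget}
\end{table}

Table~\ref{tab:budget} evaluates Eq.~(\ref{eq:budget}) for the transverse dimensions of Ref.~\cite{barbosa}. The nominal $36\times20$\,nm$^2$ section has a half diagonal of 20.6\,nm, and centering with a probe 122\,nm away adds 3.5\,nm, so we take $a=25$\,nm. Spins 10\,nm deep lie about 20\,nm below the wire center. For four probes, Eq.~(\ref{eq:weights}) gives $|W_j|=734$\,nm$^2$ for the inner pair and $1.01\times10^4$\,nm$^2$ for the outer pair, with $C=-72.1i$\,nm and $\sum_jW_j=1.45\times10^4$\,nm$^2$. The fifth probe has $|p|=28.5$\,nm. It increases the bound on $\|R\|$ by 6\% and the other weights by at most 7.6\%, and its own weight is $|pR(u_f)|=1.54\times10^4$\,nm$^2$. A wire with $2L=100\,\mu$m and radial leads has $M\ell\simeq8\times10^{-7}$\,nm$^{-1}$ for $\ell=1\,\mu$m, less than half the value allowed in the last row.

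The column $\delta_1$ takes as error bounds the field uncertainty of 0.02\,T/A used in the fits of Ref.~\cite{barbosa} and roughly the resolution of Ref.~\cite{lei}. At that level, a second spin already halves the bound. The column $\delta_2$ requires $10^{-3}$\,T/A, or $0.24\,\mu$T at $i_0=240\,\mu$A. It also requires about 70\,nT in an imaging gradient of $1.35\,\mu$T/nm. Reference~\cite{lei} reports this gradient together with a field deviation of 9\,nT, so the sensitivity is available. The accuracy is more demanding: the current, bias field and gradient must be calibrated at the level of $10^{-4}$, whereas Ref.~\cite{lei} quotes about 2\% for the gradient. Any field caused by roughness along the wire must also be counted in $\eta$.

It is therefore useful to know that the spin data contain the calibration of the gradient. Consider the limit in which spins fill a connected open region $U$. Each spin reports two vectors in the crystal frame, the field $\mathbf B$ of the wire and the field $\mathbf B'$ of the gradient source. Their gradient matrices $H$ and $H'$ are symmetric and traceless, by Maxwell's equations. We assume that $\mathbf B'$ is one-to-one with $H'$ invertible, and that
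\begin{equation}
\tau\equiv\mathrm{tr}\,(H\,H'^{-1}H)\ne0
\label{eq:tau}
\end{equation}
at one point of $U$. For instance, an infinite wire has $H^2\propto\mathrm{diag}(1,0,1)$, so the condition holds for $H'\propto\mathrm{diag}(1,1,-2)$ wherever $H\ne0$. We claim that the pairs $(\mathbf B,\mathbf B')$ alone fix all the spin positions, in three dimensions, up to a translation and a common scale. Unlike the localization of magnetometers by coils~\cite{iivanainen}, this uses no previously mapped field.

Suppose that a second description explains the same readings, with positions $\mathbf T(\mathbf x)$ and magnetostatic fields $\tilde{\mathbf B},\tilde{\mathbf B}'$, the latter again one-to-one with invertible gradient. Then $\mathbf T=\tilde{\mathbf B}'^{-1}\circ\mathbf B'$ is analytic. If $Q$ is the inverse of its Jacobian matrix, the gradients in the second description are $HQ$ and $H'Q$. Their symmetry means that $HQ=Q^TH$ and $H'Q=Q^TH'$, so $Q$ commutes with $Y=H'^{-1}H$. Now $\mathrm{tr}(H'Y^k)$ equals $0$, $0$ and $\tau$ for $k=0,1,2$. Thus $Y^2$ is not a combination of $1$ and $Y$, and the minimal polynomial of $Y$ has degree three. A matrix commuting with such a $Y$ is a polynomial in it, $Q=q_0+q_1Y+q_2Y^2$. The condition $\mathrm{tr}(H'Q)=0$ reads $q_2\tau=0$, and $\mathrm{tr}(HQ)=0$ then reads $q_1\tau=0$. Near the point considered, we are left with $\partial_iT_j=\lambda(\mathbf x)\delta_{ij}$. Equality of mixed derivatives makes $\lambda$ constant, and by analyticity $\mathbf T(\mathbf x)=\lambda\mathbf x+\mathbf x_0$ throughout $U$. This proves the claim.

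The known current fixes the scale, and with it the position of the wire. The field $\tilde{\mathbf B}(\lambda\mathbf x+\mathbf x_0)$ equals $\mathbf B(\mathbf x)$ on $U$, and it belongs to a rescaled circuit carrying $i_0/\lambda$. We need only the following coarse information: within some ball containing $U$, this circuit and the true one both reduce to uniform wires along $y$, lying in a narrower cylinder that is centered on the ball and avoids $U$. The two fields then coincide in the ball outside the cylinder, by analytic continuation, and Amp\`ere's law gives $\lambda=1$. In the central plane, outside the cylinder, the difference of the two functions $G$ is opposite to the difference of the two lead terms $h$. The latter is real analytic on the whole section of the ball. It satisfies the Cauchy--Riemann equations outside the cylinder, and hence also inside. The difference of the functions $G$ thus extends to an entire function vanishing at infinity, which is zero, and the two centroids agree. This is a uniqueness statement for exact data. It does not provide an error bound for finitely many spins.

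One use of these results concerns the spin-photon coupling constant $g$. Reference~\cite{barbosa} deduces it from the dc field, which is appropriate when the dc and microwave currents have the same distribution. When $g$ is instead computed from a model of the superconducting current~\cite{haikka}, the position is a necessary input. For $g\propto1/r$, a position error $\delta$ causes a relative error of about $\delta/r$. At $r=30$\,nm, this is about 30\% for $\delta=10$\,nm and about 2\% for $\delta=0.7$\,nm. The difference matters because the single-spin detection time varies as $g^{-4}$~\cite{haikka}.

In conclusion, $N$ spins of known mutual positions locate a nanowire of arbitrary cross section with an optimal worst-case error of exactly $a\prod_j(a/r_j)$, attained by an explicit linear formula. With field errors $\eta$, the best accuracy scales as $\eta\ln^2(1/\eta)$, against $\eta^{1/3}$ at best for one spin. Unknown leads do not prevent convergence, and Maxwell's equations determine the imaging gradient from the spin data. Under the stated measurement accuracies, five spins guarantee 0.7\,nm without a model of the cross section. An experimental demonstration remains to be done.

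\emph{Data availability} No experimental or simulated data were produced for this work.

\end{document}
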